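\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\Proba}{\mathsf P}
\newcommand{\ed}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\har}{\mathrm{har}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The Decorrelation Plateau of a Disordered Anharmonic Chain Beyond the Atomic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the disordered Klein-Gordon chain in thermal equilibrium, with an arbitrary fixed harmonic coupling and a quartic term of strength $\lambda\to0$. De Roeck, Huveneers and Pro\'sniak proved that the energies of its Anderson modes stay correlated for longer than any power of $1/\lambda$. We determine the size of their variation and obtain an explicit time scale. Averaged over the modes and over a time $T\ge1$, the mean square variation equals $\lambda^{o(1)}\min(\lambda^2T,\lambda)$ as long as $\log T=o(|\log\lambda|^2/\log|\log\lambda|)$. Without time averaging, it stays below $\lambda^{1-\varepsilon}$ until the time $\exp(c\,\varepsilon^3|\log\lambda|^2/\log|\log\lambda|)$. The main tool is an almost linear bound on the probability that an integer combination of many eigenfrequencies is small.
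\end{abstract}

\section{Introduction}

The eigenmodes of a harmonic chain with random pinning are localized, and the energy of each of them is a constant of motion. At positive temperature, a weak anharmonicity is expected to destroy these conservation laws, though only after a very long time. We ask how much energy the modes exchange in the meantime, and for how long this amount remains small.

\subsection{Model}
We study the equations
\[
 \ddot q_x=-\omega_x^2q_x+\eta(\Delta q)_x-\lambda q_x^3,\qquad x\in\Lambda_L=[-L,L]\cap\Z,
\]
with i.i.d.\ coefficients $\omega_x^2$, started in the Gibbs state at unit temperature. Other temperatures amount to a rescaling of $\lambda$. The coupling $\eta>0$ is fixed and need not be small. Our main object is $\mathcal C_L(t)$, half the mean square variation of the energy of a mode between the times $0$ and $t$, averaged over all modes.

\subsection{Asymptotic Localization In and Beyond the Atomic Limit}
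Most rigorous results on such chains require the harmonic coupling to be small or absent, see \cite{BFG,WZ,Huv,CSZ,DGHH,Super}. In particular, Cong, Shi and Zhang \cite{CSZ} control wave packets of the random nonlinear Schr\"odinger equation for a time $\exp(c|\log\epsilon|^2/\log|\log\epsilon|)$, where $\epsilon$ bounds both the hopping and the nonlinearity.

For fixed $\eta$, De Roeck, Huveneers and Pro\'sniak \cite[Theorem 1]{DHP} showed that for every $n$ there are $C_n,c_n>0$ with
\begin{equation}\label{eq:DHP}
 \limsup_{L\to\infty}\mathcal C_L(t)\le C_n\big(\lambda^{c_n}+(\lambda^nt)^2\big)\qquad\text{a.s.}
\end{equation}
They compare this bound with simulations in \cite{DHP2}. In their proof $c_n\to0$ as $n\to\infty$, and $C_n$ is not tracked.

The obstacle is the control of the small denominators $\sum_km_k\nu_k$, where the $\nu_k$ are the eigenfrequencies. For a combination of $n$ frequencies, the bound of \cite{DHP} on the probability of a value below $\delta$ is proportional to $\delta^{1/(2n(n+1))}$. Related estimates at arbitrary disorder appear in \cite{FKS,Klopp,LW}.

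\subsection{Height and Duration of the Plateau}
We prove that, in time average and up to factors $\lambda^{o(1)}$, the function $\mathcal C_L(t)$ grows like $\lambda^2t$ until $t=1/\lambda$ and then stays at height $\lambda$ for a super-polynomial time. As a consequence, \eqref{eq:DHP} holds with every $c_n<1$, and it fails for $c_n>1$ when $n\ge2$. The modes remain correlated on the time scale of \cite{CSZ}, now at positive energy density and for every $\eta>0$.

The upper bound uses the perturbative scheme of \cite{DHP} and a new estimate on denominators. This estimate is linear in $\delta$ and allows $n$ to be of order $|\log\lambda|/\log|\log\lambda|$. To prove it, we construct a variation of the disorder that moves one frequency while keeping $n-1$ prescribed others exactly fixed, and we integrate by parts along it, as in Malliavin calculus. The variation is placed in the tails of the eigenfunctions, a choice already made in \cite{FKS}. The lower bound comes from the hybridized pairs of modes introduced by Mott \cite{Mott}, see also \cite{KLM}.

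We do not determine when the plateau ends. Basko's non-rigorous theory for the Schr\"odinger chain \cite{Basko} suggests a time closer to $\exp(|\log\lambda|^3)$, which we do not reach. We also do not remove the factors $\lambda^{o(1)}$.

\subsection{Organization of the Paper}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:proofs} derives Theorems~\ref{th:upper} to \ref{th:GK} from the bound on denominators and from two propositions. Section~\ref{sec:commutator} proves the first proposition, Section~\ref{sec:denominators} the bound on denominators, and Section~\ref{sec:pairs} the second proposition. The two appendices contain the facts that we need on localization and on the Gibbs state.

\section{Model and Results}\label{sec:results}

\subsection{Model}
The setting is that of \cite{DHP}. The variables $v_x=\omega_x^2$, $x\in\Z$, are i.i.d., with a density $\rho\in C^1(\R)$ supported in $[\omega_-^2,\omega_+^2]\subset(0,\infty)$. We write $\Proba$ and $\E$ for their law and expectation. Let $\eta>0$ and
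\[
 H=\sum_{x\in\Lambda_L}H_x,\qquad
 H_x=\frac{p_x^2}2+\frac{v_xq_x^2}2+\frac\eta2(q_x-q_{x+1})^2+\frac\lambda4q_x^4,
\]
with $q_{L+1}=q_L$. We denote Euclidean scalar products by $[\cdot,\cdot]$ and Euclidean norms by $|\cdot|$. Observables evolve by $\dot F=\{H,F\}$, where $\{F,G\}=[\nabla_pF,\nabla_qG]-[\nabla_qF,\nabla_pG]$. The Gibbs state $\langle\cdot\rangle$ has density proportional to $\ed^{-H}$, and $\|\cdot\|_s$ is its $L^s$ norm.

\subsection{Localized Harmonic Chain}
For a finite interval $I\subset\Z$, let $\cH_I=v-\eta\Delta$ on $\R^I$, with free boundary conditions. This is a Jacobi matrix, so its eigenvalues $\mu_k=\nu_k^2$ are simple and depend smoothly on $v$. We list them in increasing order. They lie in $\Sigma=[\omega_-^2,\omega_+^2+4\eta]$. Let $\psi_k$ be real normalized eigenvectors, extended by zero outside $I$. The \emph{center} $x_k$ is the leftmost point where $|\psi_k|$ is maximal. The energy of the mode $k$ is
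\[
 E_k^I=\tfrac12\big([p,\psi_k]^2+\mu_k[q,\psi_k]^2\big).
\]
For $I=\Lambda_L$ we write $\phi_j$ and $E_j$ for the eigenvectors and their energies, and we set
\[
 C_j(t)=\tfrac12\big\langle(E_j(t)-E_j(0))^2\big\rangle,\qquad
 \mathcal C_L(t)=\frac1{|\Lambda_L|}\sum_jC_j(t).
\]
The smallest denominator of order $n$ in $I$ is
\[
 Q_n(I)=\min\Big\{\Big|\sum_km_k\nu_k\Big|\;:\;m\in\Z^{|I|},\ 0<\sum_k|m_k|\le n\Big\}.
\]

\subsection{Constants}
Constants are positive numbers that depend only on $\eta$ and $\rho$. The values of $C$ and $c$ may change from line to line. We always assume that $0<\lambda\le\lambda_0$ for a small enough constant $\lambda_0$, and we put
\[
 N=\lceil\log(1/\lambda)\rceil,\qquad r=N^4,\qquad \ell=2r+1,\qquad I_x=[x-r,x+r]\cap\Z.
\]
Thus $N$ is a large integer and $\ed^{-N}\le\lambda\le\ed^{1-N}$.

\subsection{Main Results}

\begin{Theorem}\label{th:upper}
Almost surely, for all $\lambda\le\lambda_0$ and $t\ge1$,
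\[
 \limsup_{L\to\infty}\mathcal C_L(t)\le\min(\lambda^2t,\lambda)\,
 \exp\Big(C\big(N\log N\,\log(t+1/\lambda)\big)^{1/3}\Big).
\]
In particular, for $0<\varepsilon<1$ and $\lambda$ small enough depending on $\varepsilon$,
\[
 \limsup_{L\to\infty}\mathcal C_L(t)\le\lambda^{1-\varepsilon}
 \qquad\text{for}\quad 1\le t\le\exp\Big(c\,\varepsilon^3\frac{|\log\lambda|^2}{\log|\log\lambda|}\Big).
\]
\end{Theorem}

Since $\mathcal C_L(t)\le C\min(1,\lambda t)^2$ for all $t\ge0$ (Lemma~\ref{lem:gibbs}), this gives \eqref{eq:DHP} with any $c_n<1$. The next result shows that the factor $\min(\lambda^2t,\lambda)$ is the correct one.

\begin{Theorem}\label{th:lower}
Almost surely, for all $\lambda\le\lambda_0$ and $T\ge1$,
\[
 \liminf_{L\to\infty}\frac1T\int_0^T\mathcal C_L(t)\,\dd t\ge\frac{\min(\lambda^2T,\lambda)}{|\log\lambda|^C}.
\]
\end{Theorem}

By Fatou's lemma, the upper and lower limits of this time average are therefore both equal to $\lambda^{o(1)}\min(\lambda^2T,\lambda)$ when $\lambda\to0$ and $0\le\log T=o(N^2/\log N)$.

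We turn to transport. Let $j_x=\eta(q_{x-1}-q_x)p_x$, with $j_{-L}=j_{L+1}=0$, so that $\{H,H_x\}=j_x-j_{x+1}$. Let
\[
 \mathcal J(t)=\frac1{\sqrt{t|\Lambda_L|}}\int_0^t\sum_{x\in\Lambda_L}j_x(s)\,\dd s.
\]
The Green-Kubo bound of \cite[Theorem 3]{DHP} concerns times polynomial in $1/\lambda$. At the price of a factor $1/\lambda$, it extends to our time scale.

\begin{Theorem}\label{th:GK}
Almost surely, for all $\lambda\le\lambda_0$ and $0<t\le\exp(cN^2/\log N)$,
\[
 \limsup_{L\to\infty}\langle\mathcal J(t)^2\rangle\le\frac1{\lambda t}.
\]
\end{Theorem}

Theorems~\ref{th:upper} and \ref{th:GK} rest on the following property of the Anderson model.

\begin{Theorem}\label{th:den}
For all $n\ge1$ and $\delta\ge\ed^{-N}$,
\[
 \Proba\big(Q_n(I_0)\le\delta\big)\le\delta\,\exp\big(C\sqrt{nN\log N}\big).
\]
\end{Theorem}

This bound is informative for $n\le cN/\log N$, and this range is optimal up to the value of $c$. Indeed, for $n=\lceil N/\log N\rceil$ there are $\binom\ell n\ge\ed^{3N}$ sums of $n$ distinct frequencies. They all lie in $[0,Cn]$, so that $Q_{2n}(I_0)\le\ed^{-N}$ surely. We also note that the proof of Theorem~\ref{th:den} works equally well with $\nu_k^2$ in place of $\nu_k$, which is the case relevant to the Schr\"odinger chain.

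\section{Proof of Theorems~\ref{th:upper} to \ref{th:GK}}\label{sec:proofs}

In this section we take Theorem~\ref{th:den} and Propositions~\ref{pro:expansion} and \ref{pro:pairs} for granted. We write $\gap(A)$ for the smallest distance between two eigenvalues of a symmetric matrix $A$. We call an interval $I$ \emph{regular} if
\begin{equation}\label{eq:regular}
 |\psi_k(y)|\le C_0\,\ed^{-|y-x_k|/N}\qquad\text{for all $k$ and $y$},
\end{equation}
where $C_0$ is the constant of Lemma~\ref{lem:regular}. By that lemma, each interval used below is regular with probability at least $1-\ed^{-3N}$. To compare local and global modes, we use
\[
 \tau_j(x)=\sum_{y:\,|y-x|>r/4}\phi_j(y)^2 .
\]
Lemma~\ref{lem:tails} states that
\begin{equation}\label{eq:tails}
 \limsup_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x,j}\phi_j(x)^2\tau_j(x)\le C\ed^{-cr}\qquad\text{a.s.}
\end{equation}
The almost sure limits that we use depend on $\lambda,t,T$ only through integer parameters, so a single null set serves for all their values.

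\subsection{Proof of Theorem~\ref{th:upper}}

Given an integer $1\le n\le N$, let
\[
 \zeta_x=\frac{\ell^6\ed^{-N}}{Q_{2n+2}(I_x)}.
\]
Since $Q_{2n+2}\le C$, we have $\zeta_x\ge\ed^{-N}$.

\begin{Proposition}\label{pro:expansion}
Assume that $I=I_x\subset\Lambda_L$ is regular and that $\zeta_x\le1/2$.
\begin{enumerate}
\item For each mode $k$ of $\cH_I$ with $|x_k-x|\le r/2$, there is a polynomial $F$ with
\[
 \|F-E_k^I\|_2\le\zeta_x,\qquad\|\{H,F\}\|_2\le\zeta_x^{n+1}.
\]
\item There are polynomials $u_x,g_x$, depending only on the sites within distance $r+1$ of $x$, with
\[
 j_x=\{H,u_x\}+g_x,\qquad\|\nabla u_x\|_2\le\ed^N\zeta_x,\qquad\|\nabla g_x\|_2\le\ed^N\zeta_x^{n+1}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\Theta=\log(t+1/\lambda)\ge N-1$. Let $n$ be the smallest integer with $n^3N\log N\ge\Theta^2$, and let $\kappa=\sqrt{nN\log N}$. Then
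\[
 t\le\ed^{n\kappa},\qquad\kappa\le2(\Theta N\log N)^{1/3}.
\]
Put $\theta=\min(1,\lambda t)$. We have to bound $\limsup\mathcal C_L(t)$ by $\theta\lambda\ed^{C\kappa}$. By Lemma~\ref{lem:gibbs}, $C_j(t)\le C\theta^2$, which suffices if $\kappa\ge N$. We may thus assume that $n\le N$.

Let $Y_x=\zeta_x$ if $I_x$ is regular and $\zeta_x\le\ed^{-\kappa}$, and let $Y_x=1$ otherwise. Theorem~\ref{th:den} gives $\Proba(Y_x>s)\le\lambda\ed^{C\kappa}/s$ for $0<s\le\ed^{-\kappa}$. After increasing $C$, the same holds for $0<s\le1$. Hence
\begin{equation}\label{eq:EY}
 \E\min(\theta,Y_x)^2=\int_0^\theta2s\,\Proba(Y_x>s)\,\dd s\le2\theta\lambda\ed^{C\kappa}.
\end{equation}

Let $I=I_x\subset\Lambda_L$, and suppose that $Y_x<1$ and $\tau_j(x)\le\ed^{-8N}$. Then $\gap(\cH_I)\ge cQ_{2n+2}(I)\ge\ed^{-N}$. By Lemma~\ref{lem:quasi}, the $j$-th eigenpair of $\cH_{\Lambda_L}$ is within $C\ed^{-3N}$ of an eigenpair $(\mu_k,\psi_k)$ of $\cH_I$. Since $|\psi_k(x_k)|\ge\ell^{-1/2}$, this forces $|x_k-x|\le r/4$. Lemma~\ref{lem:gibbs} gives $\|E_j-E_k^I\|_2\le\zeta_x$. Using Proposition~\ref{pro:expansion} and the invariance of the Gibbs state, we get
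\[
 \|E_j(t)-E_j(0)\|_2\le2\|E_j-F\|_2+t\|\{H,F\}\|_2\le4\zeta_x+t\zeta_x^{n+1}\le5Y_x.
\]
Therefore, for every $j$ and every $x$ with $I_x\subset\Lambda_L$,
\[
 C_j(t)\le C\min(\theta,Y_x)^2+C\ed^{8N}\tau_j(x).
\]
We insert this in $\mathcal C_L(t)=|\Lambda_L|^{-1}\sum_{x,j}\phi_j(x)^2C_j(t)$. The $2r$ sites near the boundary do not contribute in the limit. By the ergodic theorem, the spatial average of $\min(\theta,Y_x)^2$ converges a.s.\ to its expectation for all rational $\theta$, and then for all $\theta$ by continuity. By \eqref{eq:tails}, the second term contributes at most $C\ed^{8N-cr}\le\lambda^2\le\theta\lambda$. The claim follows from \eqref{eq:EY}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

The flow acts as a unitary group on the $L^2$ space of the Gibbs state. If $\mathfrak m_F$ is the spectral measure of $F$, then
\begin{equation}\label{eq:ST}
 S_T(F):=\frac1{2T}\int_0^T\|F(t)-F\|_2^2\,\dd t
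 =\int\Big(1-\frac{\sin sT}{sT}\Big)\mathfrak m_F(\dd s)\asymp\int\min(1,s^2T^2)\,\mathfrak m_F(\dd s),
\end{equation}
where $\asymp$ means equality up to constant factors. In particular $S_T^{1/2}$ is a seminorm, bounded by $C\|\cdot\|_2$.

\begin{Proposition}\label{pro:pairs}
Let $\ed^{-N}\le\delta\le N^{-220}$. There are an integer $r'\in[r,r+3N^2]$ and an event of probability at least $\delta N^{-C}$, both depending only on $N$ and $\delta$, with the following properties. The event is determined by the disorder in $I=[-r',r']$. On it, $I$ is regular, $\gap(\cH_I)\ge\ed^{-2N}$, and some mode $k$ with $|x_k|\le6N^2$ satisfies
\[
 S_T(E_k^I)\ge N^{-C}(\lambda/\delta)^2\qquad\text{for all }T\ge1/\delta,
\]
provided that $I\subset\Lambda_L$. The same holds for all translates of $I$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The time average in the theorem is $|\Lambda_L|^{-1}\sum_jS_T(E_j)$. By \eqref{eq:ST}, $S_T\ge c(T/T')^2S_{T'}$ for $T\le T'$, so we may assume that $T\ge N^{221}$. Let $\delta=\exp(-\min(N,\lfloor\log T\rfloor))$. Then $\delta\ge1/T$ and $\delta\asymp\max(\lambda,1/T)$.

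Tile $\Z$ by translates of $[-r',r']$. Call a tile $I\subset\Lambda_L$ \emph{active} if the event of Proposition~\ref{pro:pairs} occurs in it and
\[
 \sum_{x\in I}\sum_j\phi_j(x)^2\tau_j(x)\le\ed^{-11N}.
\]
By the law of large numbers and \eqref{eq:tails}, the lower limit of the proportion of active tiles is at least $\delta N^{-C}-Cr\ed^{11N-cr}\ge\delta N^{-C}/2$.

Let $I$ be active, and let $k$ be the mode given by the proposition. We show that $\psi_k$ is close to a global mode. Let $I'$ be the set of sites within $r/2$ of the middle of $I$. By regularity, $\psi_k$ has norm at most $\ed^{-N}$ outside $I'$. Call $j$ \emph{inner} if $\phi_j$ has norm at most $\ed^{-5N}$ outside the interior of $I$. If $j$ is not inner, then $\tau_j(x)>\ed^{-10N}$ for all $x\in I'$. Hence
\[
 \sum_{j\text{ not inner}}[\phi_j,\psi_k]^2\le2\sum_{j\text{ not inner}}\ \sum_{x\in I'}\phi_j(x)^2+2\ed^{-2N}\le4\ed^{-N}.
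\]
There are at most $2|I|$ inner indices. By Lemma~\ref{lem:quasi}, each inner eigenpair is within $C\ed^{-3N}$ of an eigenpair of $\cH_I$. Since $\sum_j[\phi_j,\psi_k]^2=1$, this eigenpair is $(\mu_k,\pm\psi_k)$ for some inner $j$. For this $j$ we have $\|E_j-E_k^I\|_2\le C\ed^{-3N}$, and so $S_T(E_j)\ge N^{-C}(\lambda/\delta)^2$.

Different tiles have different inner indices. The lower limit in the theorem is thus at least $N^{-C}\lambda^2/\delta$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{th:GK}}

\begin{proof}
As in \cite{DHP}, we move the current to good sites. Call $x\in\ell\Z$ good if $I_x$ is regular and $\zeta_x\le\ed^{-2N/3}$. These events are independent. By Theorem~\ref{th:den}, they have probability at least $1/2$ if $n=\lfloor cN/\log N\rfloor$ with $c$ small.

Let $y_1<\dots<y_M$ be the good sites with $I_{y_i}\subset\Lambda_L$. Put $y_0=-L-1$, $y_{M+1}=L+1$ and $d_i=y_i-y_{i-1}$. The law of large numbers gives $\limsup_L|\Lambda_L|^{-1}\sum_id_i^3\le C\ell^2$. By the continuity equation and Proposition~\ref{pro:expansion}, $\sum_xj_x=\{H,U\}+G$ with
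\[
 U=\sum_{i=1}^Md_iu_{y_i}+\sum_{i=1}^{M+1}\ \sum_{y_{i-1}<y<y_i}(y-y_{i-1})H_y,\qquad G=\sum_{i=1}^Md_ig_{y_i}.
\]
Taking averages shows that $\langle G\rangle=0$. Each coordinate occurs in a bounded number of terms of $U$ and $G$. The Poincar\'e inequality of Lemma~\ref{lem:gibbs} therefore yields
\[
 t|\Lambda_L|\langle\mathcal J(t)^2\rangle\le C\|\nabla U\|_2^2+Ct^2\|\nabla G\|_2^2
 \le C\ed^{2N/3}\big(1+t^2\ed^{-4nN/3}\big)\sum_id_i^3 .
\]
Since $C\ell^2\ed^{2N/3}\le1/\lambda$, the claim holds for $t\le\ed^{2nN/3}$.
\end{proof}

\section{Approximate Solution of the Commutator Equation}\label{sec:commutator}

We prove Proposition~\ref{pro:expansion}. The recursion, and the use of the symmetry $p\to-p$ to solve it, are those of \cite[Section 4]{DHP}. We run the recursion inside $I=I_x$, where a loss of a power of $\ell$ at each order is affordable. We write $Q=Q_{2n+2}(I)$ and $\zeta=\zeta_x$.

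\subsection{The Two Basic Operations}
Let $H^I=H_\har+\lambda H_\an$ be the Hamiltonian of the chain on $I$ with free ends. With
\[
 a_k^\pm=\frac1{\sqrt2}\Big(\nu_k^{1/2}[q,\psi_k]\mp\mathrm i\,\nu_k^{-1/2}[p,\psi_k]\Big),
\]
we have $E_k^I=\nu_ka_k^+a_k^-$ and $H_\har=\sum_kE_k^I$. For a polynomial $f=\sum_{\alpha,\beta}f_{\alpha\beta}(a^+)^\alpha(a^-)^\beta$ without constant term and for $\theta\in\{0,1/N\}$, let
\[
 |f|_\theta=\sum_{\alpha,\beta}|f_{\alpha\beta}|\,\exp\Big(\theta\max_{k:\,\alpha_k+\beta_k>0}|x_k-x|\Big).
\]

First, let $f$ be real, odd in $p$, and homogeneous of degree at most $2n+2$. The map $p\to-p$ exchanges $a^+$ and $a^-$, so $f_{\alpha\beta}=-f_{\beta\alpha}$ and $f_{\alpha\alpha}=0$. The operator $\{H_\har,\cdot\}$ multiplies the monomial $(\alpha,\beta)$ by $\mathrm i\sum_k(\alpha_k-\beta_k)\nu_k$. Dividing by these numbers gives a real polynomial $u$ of the same degree, even in $p$, with
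\begin{equation}\label{eq:op1}
 \{H_\har,u\}=f,\qquad|u|_\theta\le|f|_\theta/Q.
\end{equation}

Second, let $u$ be even in $p$ and homogeneous of degree $d$. Then $\{H_\an,u\}=-\sum_{y\in I}q_y^3\,\partial_{p_y}u$ is odd in $p$, has degree $d+2$, and satisfies
\begin{equation}\label{eq:op2}
 |\{H_\an,u\}|_\theta\le Cd\,\ell^4|u|_\theta .
\end{equation}
Indeed, each monomial of $u$ produces at most $8d\ell^4$ terms. In each of them a factor $a_k^\pm$ is replaced by $a_{k_1}^\pm a_{k_2}^\pm a_{k_3}^\pm$, with a coefficient bounded by
\[
 C|\psi_k\psi_{k_1}\psi_{k_2}\psi_{k_3}|(y)\le C\exp\big(-\max_i|x_{k_i}-x_k|/N\big).
\]
This compensates for the increase of the weight.

\subsection{Proof of Proposition~\ref{pro:expansion}}
Let $f_0$ be either $\{H_\an,E_k^I\}$ or $j_x$. It is odd in $p$ and homogeneous of degree $4$ or $2$. By \eqref{eq:op2} and \eqref{eq:regular}, $|f_0|_\theta\le C\ell^4\ed^{\theta r/2}$. For $0\le i<n$, define $u_i$ and $f_{i+1}$ by
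\[
 \{H_\har,u_i\}=f_i,\qquad f_{i+1}=-\{H_\an,u_i\}.
\]
Then $f_0=\{H,u\}+g$, with
\[
 u=\sum_{i<n}\lambda^iu_i,\qquad g=\lambda^nf_n-\{H-H^I,u\}.
\]
By \eqref{eq:op1} and \eqref{eq:op2}, $|f_i|_\theta\le(Cn\ell^4/Q)^i|f_0|_\theta$.

Write $\|f\|_*=\|f\|_2+\|\nabla f\|_2$. By Lemma~\ref{lem:gibbs}, a product of at most $2i+4$ linear forms with bounded coefficient vectors has $\|\cdot\|_*\le(Cn)^{i+2}$ when $i\le n$. Since $n\le N$, we have $C\lambda n^2\ell^4/Q\le\zeta\le1/2$. It follows that
\[
 \|u\|_*\le Cn^2\ell^4/Q,\qquad\|\lambda^nf_n\|_*\le Cn^2\ell^4\zeta^n.
\]
Next, $\{H-H^I,u\}=-\eta\sum(q_b-q_{b'})\partial_{p_b}u$, where $b$ is an endpoint of $I$ and $b'$ is its neighbor in $\Lambda_L\setminus I$, if there is one. By regularity, $|\psi_l(b)|\le C_0\ed^{-r/N}\ed^{|x_l-x|/N}$ for every $l$. The bounds with $\theta=1/N$ thus give
\[
 \|\{H-H^I,u\}\|_*\le Cn^3\ell^4\ed^{-N^3/2}/Q.
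\]
We have $\zeta^n\ge\ed^{-N^2}$, $Q\le C$ and $Cn^3\le\ell$. Hence
\[
 \|u\|_*\le\ell^5/Q=\ed^N\zeta/\ell,\qquad\|g\|_*\le\ed^N\zeta^{n+1}/\ell.
\]
For $f_0=j_x$, this proves the second item. For the first one, take $F=E_k^I-\lambda u$. Then $\{H,F\}=\lambda g+\{H-H^I,E_k^I\}$, and the last term has norm at most $C\ed^{-N^3/2}\le\zeta^{n+1}/2$. \qed

\section{Bound on Denominators}\label{sec:denominators}

We prove Theorem~\ref{th:den}. Since $\partial\mu_k/\partial v_y=\psi_k(y)^2$, moving eigenvalues independently requires squares of eigenfunctions to be linearly independent. We first establish such a property for all solutions of the eigenvalue equation at $n$ deterministic energies. We formulate it in a way that does not degenerate when these energies are close to each other.

\subsection{Squares of Solutions}
Fix $\mathbf z=(z_1,\dots,z_n)\in\Sigma^n$, with repetitions allowed. Let $\pi_i(z)=\prod_{j\le i}(z-z_j)$ and $\mathcal A=\R[z]/(\pi_n)$. We identify $\mathcal A$ with the Euclidean space $\R^n$ through the basis $\pi_0,\dots,\pi_{n-1}$. As $z\pi_i=\pi_{i+1}+z_{i+1}\pi_i$, multiplication by $z$ is a bidiagonal matrix of norm at most $C$. Let
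\[
 \mathcal M=\mathcal Au_0^2\oplus\mathcal Au_0u_1\oplus\mathcal Au_1^2\simeq\R^{3n}
\]
be the space of quadratic forms over $\mathcal A$ in two indeterminates $u_0,u_1$. Given $v_1,\dots,v_D$ with $D\ge n$, define linear forms $u_i$ by
\begin{equation}\label{eq:recursion}
 u_{i+1}=g(v_i)u_i-u_{i-1},\qquad g(v)=2+(v-z)/\eta,
\end{equation}
and let $s_i=u_i^2\in\mathcal M$. Equation \eqref{eq:recursion} is the eigenvalue equation at energy $z$.

Let $T(v)$ be the $\mathcal A$-linear map of $\mathcal M$ given by the substitution $(u_0,u_1)\mapsto(u_1,g(v)u_1-u_0)$. Then $s_i=T(v_1)\cdots T(v_{i-1})u_1^2$ for $i\ge1$. For bounded $v$, the matrices $T^{\pm1}$ and the first partial derivatives of $T$ in $(v,\mathbf z)$ have norm at most $C$, uniformly in $n$. Define
\[
 S:\R^{D+2}\to\mathcal M,\quad X\mapsto\sum_{i=0}^{D+1}X_is_i,\qquad\qquad\sigma=\min_{|\phi|=1}|S^*\phi|.
\]
The matrix $S$ and its first partial derivatives have norm at most $C^D$.

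\begin{Proposition}\label{pro:span}
Let $B_0=\lceil6\log(3n)\rceil$, let $B\ge2B_0$ be an integer, and let $D=B(n+1)$. For every $\mathbf z\in\Sigma^n$ and $0<\tau<1$,
\[
 \Proba\big(\sigma<C^{-D}\tau^{B_0}\big)\le\big(C^n\tau^{1/16}\big)^B.
\]
\end{Proposition}

\subsection{Proof of Proposition~\ref{pro:span}}
We start with a single block of $n+1$ variables. Define $O:\mathcal M\to\R^n$ by $O\phi=([\phi,s_i])_{3\le i\le n+2}$. Its entries are polynomials in $v_1,\dots,v_{n+1}$, of degree at most $2$ in each variable. Let $O_1,O_2,O_3$ be the values of the coefficient of $v_2^2$ in $O$ at
\[
 v_1=-\eta,\,0,\,\eta\quad\text{respectively},\qquad v_3=\dots=v_{n+1}=v_*:=\max\Sigma.
\]
These points need not belong to the support of the disorder.

\begin{Lemma}\label{lem:three}
For all $\phi\in\mathcal M$, $\max_a|O_a\phi|\ge C^{-n}|\phi|$.
\end{Lemma}

\begin{proof}
Let $g=g(v_*)$, and define $U_{-1}=0$, $U_0=1$, $U_{j+1}=gU_j-U_{j-1}$. The coefficient of $v_2^2$ in $s_{3+j}$ is $\eta^{-2}U_j^2u_2^2$. We claim that each $F\in\mathcal A$ can be written as
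\begin{equation}\label{eq:cheb}
 F=\sum_{j<n}c_jU_j^2,\qquad|c|\le C^n|F|.
\end{equation}

Represent $F$ by a polynomial of degree less than $n$. The function $G(w)=F(v_*+2\eta-\eta\sqrt w)$ is analytic for $\operatorname{Re}w>0$. The nodes $w_i=(2+(v_*-z_i)/\eta)^2$ lie in $[4,C]$, and $|G|\le C^n|F|$ within distance $1$ of this segment. By Cauchy's formula, the divided differences of $G$ at these nodes are bounded by $C^n|F|$. By Newton's formula, so are the coefficients of the Hermite interpolation polynomial $R$ of $G$, which is real and of degree less than $n$. The polynomial $F-R(g^2)$ vanishes at the $z_i$ with multiplicity, so $F=R(g^2)$ in $\mathcal A$.

By the recursion, $g^{2j}$ is a combination of $U_0,U_2,\dots,U_{2j}$ with non-negative coefficients of sum at most $4^j$. Moreover, Chebyshev polynomials satisfy $U_{2j}=U_j^2-U_{j-1}^2$. This proves \eqref{eq:cheb}.

The three values of $u_2^2$ are the images under $T(0)$ of $(u_1-u_0)^2$, $u_1^2$ and $(u_1+u_0)^2$. They form an $\mathcal A$-basis of $\mathcal M$ with bounded coordinate maps. By \eqref{eq:cheb}, $\phi$ is thus a combination of the rows of $O_1,O_2,O_3$, with a coefficient vector of norm at most $C^n|\phi|$. Taking the scalar product with $\phi$ proves the lemma.
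\end{proof}

We also need a standard bound on polynomials.

\begin{Lemma}\label{lem:poly}
Let $P\neq0$ be a polynomial in $v_1,\dots,v_j$ of degree at most $d\ge1$ in each variable, and let $\|P\|$ be the largest modulus of its coefficients. Then $\E|P|^{-1/(2d)}\le C^j\|P\|^{-1/(2d)}$.
\end{Lemma}

\begin{proof}
Let $j=1$ and let $w_i$ be the roots of $P$. Then $|P(v)|\ge\|P\|\prod_i|v-w_i|/(1+|w_i|)$. Since $\rho$ is bounded and compactly supported, $\sup_{w\in\mathbb C}\E\big((1+|w|)/|v-w|\big)^{1/2}<\infty$, and H\"older's inequality gives the claim.

In general, view $P$ as a polynomial in $v_j$ and choose one of its coefficients $P_1$ with $\|P_1\|=\|P\|$. The average of $|P|^{-1/(2d)}$ over $v_j$ is at most $C|P_1|^{-1/(2d)}$, and we conclude by induction.
\end{proof}

\begin{Lemma}\label{lem:block}
Let $\mathcal N\subset\mathcal M$ be a deterministic subspace of dimension $d\ge1$. With probability at least $1-C^n\tau^{1/8}$, the restriction $O|_{\mathcal N}$ has at least $d/6$ singular values larger than or equal to $\tau$.
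\end{Lemma}

\begin{proof}
Let $b=\lceil d/3\rceil$. Three subspaces of $\mathcal N$ of codimension less than $d/3$ have a non-zero common vector. By Lemma~\ref{lem:three}, some $O_a|_{\mathcal N}$ therefore has $b$ singular values that are at least $C^{-n}$. Choose isometries $V:\R^b\to\mathcal N$ and $W:\R^b\to\R^n$ with $|\det(W^*O_aV)|\ge C^{-nb}$.

The polynomial $P=\det(W^*OV)$ has degree at most $2b$ in each of its $n+1$ variables. Its coefficient of $v_2^{2b}$ takes the value $\det(W^*O_aV)$ at a point with bounded coordinates. Hence $\|P\|\ge C^{-nb}$. If $O|_{\mathcal N}$ has fewer than $b/2$ singular values that are at least $\tau$, then $|P|\le C^{nb}\tau^{b/2}$, because $\|O\|\le C^n$. By Lemma~\ref{lem:poly} and Markov's inequality, this has probability at most
\[
 C^n\big(C^{nb}\tau^{b/2}\big)^{1/(4b)}\le C^n\tau^{1/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:span}]
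Split $v_1,\dots,v_D$ into $B$ consecutive blocks. Let $O^{(i)}$ be the matrix $O$ of the $i$-th block, and let $R_i$ be the product of its $n+1$ matrices $T$. Given $\phi$, put $\phi_1=\phi$ and $\phi_{i+1}=R_i^*\phi_i$. The entries of $O^{(i)}\phi_i$ are among those of $S^*\phi$.

We define subspaces $\mathcal N_i$, depending only on the blocks before the $i$-th, starting from $\mathcal N_1=\mathcal M$. If $\mathcal N_i\ne0$, we say that block $i$ \emph{succeeds} when the conclusion of Lemma~\ref{lem:block} holds for $O^{(i)}$ and $\mathcal N_i$, and that it \emph{fails} otherwise. If it succeeds, let $\mathcal N_i'\subset\mathcal N_i$ be spanned by the right singular vectors with singular value in $[0,\tau)$. In all other cases let $\mathcal N_i'=\mathcal N_i$. We set $\mathcal N_{i+1}=R_i^*\mathcal N_i'$.

A success multiplies the dimension by at most $5/6$, so $B_0$ successes reduce it to zero. Thus $\mathcal N_{B+1}\ne0$ requires at least $B/2$ failures. By successive conditioning, this has probability at most $2^B(C^n\tau^{1/8})^{B/2}$.

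Assume now that $\mathcal N_{B+1}=0$, and let $d_i=\dist(\phi_i,\mathcal N_i)$, so that $d_1=0$. If block $i$ does not succeed, then $d_{i+1}\le C^nd_i$. If it succeeds, the projection $\phi_i'$ of $\phi_i$ on $\mathcal N_i$ satisfies
\[
 \tau\dist(\phi_i',\mathcal N_i')\le|O^{(i)}\phi_i'|\le|S^*\phi|+C^nd_i,
\]
and hence $d_{i+1}\le C^n\tau^{-1}(d_i+|S^*\phi|)$. There are at most $B_0$ successes, so
\[
 |\phi|\le C^D|\phi_{B+1}|=C^Dd_{B+1}\le C^D\tau^{-B_0}|S^*\phi|.\qedhere
\]
\end{proof}

\subsection{Handling Close Eigenvalues}
Our vector field will move an eigenvalue at a speed proportional to the product of its distances to the eigenvalues that are kept fixed. The inverse of this product is integrable up to logarithms. This is the reason why the final bound is linear in $\delta$.

\begin{Lemma}\label{lem:gaps}
Let $0<\gamma<1/2$, and let $k,l_1,\dots,l_j$ be distinct indices of eigenvalues of $\cH_I$. Then
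\[
 \E\prod_{i=1}^j\frac1{\max(|\mu_k-\mu_{l_i}|,\gamma)}\le\big(C|I|\log(1/\gamma)\big)^{j+1}.
\]
The same holds if the density of one of the $v_x$ is replaced by $|\rho'|/\int|\rho'|$.
\end{Lemma}

\begin{proof}
Let $0<a_1\le\dots\le a_j\le C$. Cover $\Sigma$ by $C/a_1$ intervals $J_0$ of length $a_1$, and apply \eqref{eq:CGK} to the nested intervals $J_0$ and $J_i=J_0+[-a_i,a_i]$. This gives
\[
 \Proba\big(|\mu_k-\mu_{l_i}|\le a_i\text{ for all }i\big)\le(C|I|)^{j+1}a_1\cdots a_j.
\]
By relabeling, the order of the $a_i$ is irrelevant. We conclude by using, for each factor, the bound $1/\max(|s|,\gamma)\le2\sum_aa^{-1}1_{|s|\le a}$, where $a$ runs over the numbers $\gamma,2\gamma,4\gamma,\dots$ below a suitable constant.
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{th:den}}
Let $I=I_0$ and $\kappa=\sqrt{nN\log N}$. Since $\delta\ge\ed^{-N}$, we may assume that $\kappa\le c_0N$ for a small constant $c_0$. The constants below do not depend on $c_0$. We then have $n\log N\le c_0\kappa$. We choose
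\[
 \tau=\ed^{-\kappa/\log N},\qquad B=\lceil100N\log N/\kappa\rceil,\qquad D=B(n+1),\qquad\gamma=\ed^{-2N}.
\]
Then $D\le202\kappa\le N$, $B_0\le7\log N\le B/2$, and $C^n\le\tau^{-1/32}$. Proposition~\ref{pro:span} gives a constant $C_1$ such that, with $\sigma_0=\ed^{-C_1\kappa}$,
\begin{equation}\label{eq:sigma}
 \Proba(\sigma<2\sigma_0)\le\tau^{B/32}\le\ed^{-3N}\qquad\text{for each }\mathbf z\in\Sigma^n.
\end{equation}

\paragraph{A good event.}
Call $y$ \emph{admissible} if the window $W_y=[y,y+D+1]$ is contained in $I$. Let $S_y(\mathbf z)$ and $\sigma_y(\mathbf z)$ be built from $v_{y+1},\dots,v_{y+D}$. Let $\cH^{(y)}$ be the submatrix of $\cH_I$ indexed by $I\setminus W_y$. It is independent of these variables, and its spectrum lies in $\Sigma$.

Let $\mathcal G$ be the event that $I$ is regular, that $\gap(\cH_I)\ge\gamma$, and that $\sigma_y(\mathbf z)\ge2\sigma_0$ for all admissible $y$ and all $n$-tuples $\mathbf z$ of eigenvalues of $\cH^{(y)}$. By Lemma~\ref{lem:regular}, \eqref{eq:minami} and \eqref{eq:sigma},
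\begin{equation}\label{eq:Gc}
 \Proba(\mathcal G^c)\le\ed^{-3N}+C\ell^2\ed^{-2N}+\ell^{n+1}\ed^{-3N}\le\delta.
\end{equation}

\paragraph{Choice of the window.}
Fix $m$ as in the definition of $Q_n$. Let $K$ be its support and $f=\sum_{l\in K}m_l\nu_l$. For $k\in K$, let $\mathbf z_k\in\Sigma^n$ consist of the $\mu_l$ with $l\in K\setminus\{k\}$, followed by copies of $\mu_k$. We claim that on $\mathcal G$ there are an admissible $y$ and an index $k\in K$ such that
\begin{equation}\label{eq:window}
 \sigma_y(\mathbf z_k)\ge\sigma_0,\qquad\psi_k(y)^2+\psi_k(y+1)^2\ge\ed^{-C\kappa}.
\end{equation}

Let $a(y)=\max_{l\in K}(\psi_l(y)^2+\psi_l(y+1)^2)^{1/2}$. By the eigenvalue equation, $a(y)$ changes by at most a constant factor from one site to the next. Hence $a(y)\ge\ell^{-1/2}C^{-D}$ for some admissible $y$. On the other hand, since $|K|\le N$ and $\ell>2N^4$, some admissible $y$ is at distance more than $2N^2$ from all the centers $x_l$, $l\in K$. There $a(y)\le\ed^{-N}$ by regularity. Let $\alpha=\ed^{-C_2\kappa}$, with $C_2$ large and $c_0\le1/C_2$. We conclude that $c\alpha\le a(y)\le\alpha$ for some admissible $y$. Let $k$ realize the maximum in $a(y)$.

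For $l\in K$, the norm of $\psi_l$ on $W_y$ is at most $C^D\alpha$. Using its restriction to $I\setminus W_y$ as a test vector shows that $\mu_l$ is within $C^D\alpha$ of the spectrum of $\cH^{(y)}$. By the bound on the derivatives of $S$ and the definition of $\mathcal G$, we get $\sigma_y(\mathbf z_k)\ge2\sigma_0-C^D\alpha\ge\sigma_0$ if $C_2$ is large enough. This proves \eqref{eq:window}.

\paragraph{Moving a single eigenvalue.}
We now fix a deterministic admissible $y$ and an index $k\in K$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $S=S_y(\mathbf z)$ and $\Gamma=SS^*$, put
\[
 X=\hat\chi\,S^*\Gamma^{-1}w,\qquad\hat\chi=\chi\Big(\frac{\sigma_0^2\operatorname{Tr}\Gamma^{-1}}{3n}\Big),\qquad w=\pi_{|K|-1}(u_0^2+u_1^2),
\]
and set $X=0$, $\hat\chi=0$ when $\Gamma$ is singular. The coordinates of $w$ do not depend on $\mathbf z$, and $\|\Gamma^{-1}\|\le6n\sigma_0^{-2}$ wherever $\hat\chi\ne0$. Thus $X$ is a smooth function of $(v,\mathbf z)$, bounded by $\ed^{C\kappa}$ together with its first derivatives. Moreover $\hat\chi=1$ if $\sigma_y(\mathbf z)\ge\sigma_0$.

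We substitute $\mathbf z=\mathbf z_k(v)$ and regard $X$ as the vector field $\sum_iX_i\,\partial/\partial v_{y+i}$. Since $|\nabla_v\mu_l|\le1$,
\begin{equation}\label{eq:X}
 |X|+|\dive X|\le\ed^{C\kappa}.
\end{equation}
For $l\in K$, the identity $SX=\hat\chi w$ in $\mathcal M$ can be evaluated at $z=\mu_l$, $u_0=\psi_l(y)$, $u_1=\psi_l(y+1)$, because $\pi_n(\mu_l)=0$. This gives
\[
 X\mu_l=\sum_iX_i\,\psi_l(y+i)^2=\hat\chi\,\big(\psi_l(y)^2+\psi_l(y+1)^2\big)\prod_{l'\in K\setminus\{k\}}(\mu_l-\mu_{l'}),
\]
which vanishes for $l\ne k$. With $b_l=\mu_k-\mu_l$ and all products and sums over $l\in K\setminus\{k\}$, let
\[
 h=\prod_l\frac{b_l}{b_l^2+\gamma^2},\qquad\Xi=\prod_l\frac1{\max(|b_l|,\gamma)},\qquad Y=hX.
\]
Then
\[
 Yf=\frac{m_k}{2\nu_k}\,\hat\chi\,\big(\psi_k(y)^2+\psi_k(y+1)^2\big)\prod_l\frac{b_l^2}{b_l^2+\gamma^2}.
\]
This function does not change sign, and $|Yf|\ge\ed^{-C\kappa}$ when $\mathcal G$ and \eqref{eq:window} hold. Furthermore $|h|\le\Xi$, and $|X\mu_k|\le\prod_l|b_l|$ gives
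\[
 |Xh|\le\sum_l\frac{|b_l|}{b_l^2+\gamma^2}\le C^n\,\Xi.
\]
Together with \eqref{eq:X}, this yields $|Y|+|\dive Y|\le\ed^{C\kappa}\Xi$.

\paragraph{Integration by parts.}
Let $f_\delta=\max(-\delta,\min(f,\delta))$. This function is Lipschitz, and $Yf_\delta=1_{|f|\le\delta}Yf$ almost everywhere. The density $\rho_I=\prod_{x\in I}\rho(v_x)$ is $C^1$ and compactly supported. Therefore
\[
 \E\big(1_{|f|\le\delta}|Yf|\big)=\Big|\int f_\delta\,\dive(\rho_IY)\,\dd v\Big|
 \le\delta\,\ed^{C\kappa}(C\ell N)^n\le\delta\,\ed^{C\kappa}.
\]
Here we used Lemma~\ref{lem:gaps}, in its second form for the terms where the derivative falls on $\rho_I$. Summing over $y$ and $k$, we find $\Proba(\mathcal G,\,|f|\le\delta)\le\delta\ed^{C\kappa}$. There are at most $(2\ell+1)^n\le\ed^{C\kappa}$ vectors $m$. With \eqref{eq:Gc}, this proves Theorem~\ref{th:den}. \qed

\section{Resonant Pairs}\label{sec:pairs}

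We prove Proposition~\ref{pro:pairs}. We construct two modes with nearly equal frequencies that occupy the same sites, and we show that the anharmonicity transfers energy between them. In this section $\gamma=N^{-11}$, so that $\ed^{-N}\le\delta\le\gamma^{20}$.

\subsection{A Mode with a Prescribed Boundary Value}

\begin{Lemma}\label{lem:half}
There is an integer $r'\in[r,r+3N^2]$ such that the following holds with probability at least $1/(6N^2)$. The submatrix $A_+$ of $\cH_{[-r',r']}$ indexed by $[1,r']$ satisfies $\gap(A_+)\ge\gamma$ and has a normalized eigenvector $\varphi$ with
\[
 c\gamma\sqrt\delta\le|\varphi(1)|\le C\sqrt\delta/\gamma,\qquad|\varphi1_{[6N^2,r']}|\le C\sqrt\delta/\gamma.
\]
\end{Lemma}

\begin{proof}
Let $A_y$ be the submatrix of $\cH=\cH_{I_0}$ indexed by $[y+1,r]$. By Lemma~\ref{lem:regular} and \eqref{eq:minami}, with probability at least $1/2$ the interval $I_0$ is regular, and $\cH$ and all $A_y$ with $-3N^2\le y<0$ have gap at least $\gamma$. We work on this event.

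Choose an eigenpair $(\mu,\psi)$ of $\cH$ with $\psi(0)^2\ge1/\ell$. By regularity, its center is within $N^2$ of the origin, and its norm on $\{|x|\ge3N^2\}$ is at most $\ed^{-N}$. Let $a_y=|\psi1_{[-r,y]}|$, and let $y$ be the largest site with $a_y\le\sqrt\delta$. Then $-3N^2\le y<0$, and the eigenvalue equation gives $\sqrt\delta<a_{y+1}\le Ca_y$.

We have $|(A_y-\mu)\psi1_{[y+1,r]}|=\eta|\psi(y)|\le\eta\sqrt\delta$. By Lemma~\ref{lem:quasi}, $A_y$ has an eigenpair $(\epsilon,\varphi)$ with $|\epsilon-\mu|\le C\sqrt\delta$ and $|\varphi-\psi|\le C\sqrt\delta/\gamma$. After translation by $-y$, this gives the two upper bounds.

Conversely, $|(\cH-\epsilon)\varphi|=\eta|\varphi(y+1)|$, and $\mu$ is the eigenvalue of $\cH$ closest to $\epsilon$. The same lemma gives
\[
 c\sqrt\delta\le a_y\le\dist(\psi,\R\varphi)=\dist(\varphi,\R\psi)\le2\eta|\varphi(y+1)|/\gamma.
\]
One of the $3N^2$ values of $y$ occurs with probability at least $1/(6N^2)$. We take $r'=r-y$ for this value, so that $A_+$ has the law of $A_y$.
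\end{proof}

\subsection{Hybridization}

\begin{Lemma}\label{lem:pair}
Let $I=[-r',r']$. With probability at least $\gamma^5\delta$, the interval $I$ is regular, $\gap(\cH_I)\ge\ed^{-2N}$, and there are two modes $k\ne l$ with
\[
 |x_k|,|x_l|\le6N^2,\qquad|\mu_k-\mu_l|\le2\delta\gamma^{-3},\qquad\sum_y\psi_k(y)^2\psi_l(y)^2\ge\gamma^5.
\]
\end{Lemma}

\begin{proof}
The submatrices $A_\pm$ of $\cH_I$ indexed by $\pm[1,r']$ are independent, and have the same law up to reflection. Cut $\Sigma$ into $C/(\delta\gamma^4)$ intervals of length at most $\delta\gamma^4$. By the Cauchy-Schwarz inequality, with probability at least $cN^{-4}\delta\gamma^4$ both matrices satisfy the conclusion of Lemma~\ref{lem:half}, with eigenpairs $(\epsilon_\pm,\varphi_\pm)$ whose eigenvalues lie in the same interval. By independence and \eqref{eq:CGK}, $\epsilon_+\ne\epsilon_-$ a.s.

Let $(\epsilon_i,\varphi_i)$ run over the eigenpairs of $A_+$ and $A_-$. Let $t_i=\eta(\varphi_i(1)+\varphi_i(-1))$, so that $\sum_it_i^2=2\eta^2$. A direct computation shows that
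\[
 \Psi_z=1_{\{0\}}+\sum_i\frac{t_i}{\epsilon_i-z}\,\varphi_i
\]
is an eigenvector of $\cH_I$ with eigenvalue $z$ if
\begin{equation}\label{eq:secular}
 \frac{t_+^2}{\epsilon_+-z}+\frac{t_-^2}{\epsilon_--z}=\Phi(z),\qquad
 \Phi(z):=v_0+2\eta-z-\sum_{i\ne\pm}\frac{t_i^2}{\epsilon_i-z}.
\end{equation}
On $J=\{|z-\epsilon_+|\le\delta\gamma^{-3}\}$, the poles of $\Phi$ are at distance at least $\gamma/2$. Thus $|\Phi|\le C/\gamma$ and $|\Phi'|\le C/\gamma^2$ on $J$. Conditionally on $A_\pm$, the variable $v_0$ makes $|\Phi(\epsilon_+)|\ge c$ with probability at least $1/2$, and then $|\Phi|\ge c/2$ on $J$. We assume this from now on.

The left side of \eqref{eq:secular} is $O(\gamma)$ at the ends of $J$. It tends to $+\infty$ on the left of each of its poles and to $-\infty$ on the right. Hence \eqref{eq:secular} has a solution $\mu_k$ between $\epsilon_-$ and $\epsilon_+$, and a second solution $\mu_l$ elsewhere in $J$.

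For both solutions, the coefficients $c_\pm=t_\pm/(\epsilon_\pm-z)$ satisfy $|c_\pm|\ge c\gamma^4/\sqrt\delta$, whereas the rest of $\Psi_z$ has norm at most $C/\gamma$. So $\psi_k$ and $\psi_l$ are within $C\sqrt\delta\gamma^{-5}\le C\gamma^5$ of the plane spanned by $\varphi_\pm$. For $z=\mu_k$ we have in addition
\[
 |t_\pm c_\pm|\ge c\gamma^{-2},\qquad|t_+c_++t_-c_-|\le C/\gamma.
\]
Hence $|c_+/c_-|\asymp|t_-/t_+|\in[c\gamma^2,C\gamma^{-2}]$. By orthogonality, and up to signs,
\[
 \psi_k=\alpha\varphi_++\beta\varphi_-+O(\gamma^5),\qquad\psi_l=\beta\varphi_+-\alpha\varphi_-+O(\gamma^5),
\]
with $\alpha^2+\beta^2=1$ and $|\alpha\beta|\ge c\gamma^2$. It follows that
\[
 \sum_y\psi_k(y)^2\psi_l(y)^2\ge\alpha^2\beta^2\sum_y\varphi_+(y)^4-C\gamma^5\ge c\gamma^4/r-C\gamma^5\ge\gamma^5.
\]
Outside $[-6N^2,6N^2]$ both vectors have norm at most $C\gamma^5<|I|^{-1/2}$, which locates their centers. Finally, imposing regularity and the bound on the gap removes a probability at most $\ed^{-3N}+Cr^2\ed^{-2N}$, which is negligible compared with $N^{-4}\delta\gamma^4$.
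\end{proof}

\subsection{Proof of Proposition~\ref{pro:pairs}}
We work on the event of Lemma~\ref{lem:pair}. Polynomials belong to the domain of the generator of the flow. By \eqref{eq:ST} and the Cauchy-Schwarz inequality in the spectral representation, any two real polynomials $F,G$ satisfy
\begin{equation}\label{eq:variational}
 \langle\{H,F\}G\rangle^2\le C\,S_T(F)\,\big(\|\{H,G\}\|_2^2+T^{-2}\|G\|_2^2\big).
\end{equation}

Let $\mu=\mu_k$. For $i\in\{k,l\}$, let $\mathsf q_i=[q,\psi_i]$ and $\mathsf p_i=[p,\psi_i]$, and let $\partial_i$ be the derivative in $q$ in the direction $\psi_i$. Then $\dot{\mathsf q}_i=\mathsf p_i$ and $-\dot{\mathsf p}_i=\partial_iH=\mu\mathsf q_i+R_i$, where
\[
 R_i=(\mu_i-\mu)\mathsf q_i+\lambda\sum_yq_y^3\psi_i(y)+[q,(\cH_{\Lambda_L}-\mu_i)\psi_i].
\]
By regularity, $|(\cH_{\Lambda_L}-\mu_i)\psi_i|\le\ed^{-N^2}$. As $\lambda\le\ed\,\delta$, Lemma~\ref{lem:gibbs} gives $\|R_i\|_4\le C\delta\gamma^{-3}$. We apply \eqref{eq:variational} to $F=E_k^I$ and
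\[
 G=(\mu\mathsf q_k\mathsf q_l+\mathsf p_k\mathsf p_l)(\mathsf q_k\mathsf p_l-\mathsf q_l\mathsf p_k).
\]
Both factors of $G$ would be conserved if $R_k$ and $R_l$ vanished. Hence $\|\{H,G\}\|_2\le C\delta\gamma^{-3}$, and clearly $\|G\|_2\le C$.

We have $\{H,F\}=-\mathsf p_kR_k$. The variables $\mathsf p_k,\mathsf p_l$ are standard Gaussians, independent of each other and of $q$. Therefore
\[
 \langle\{H,F\}G\rangle=\langle R_k\mathsf q_k(\mu\mathsf q_l^2-1)\rangle
 =\lambda\sum_y\psi_k(y)\langle q_y^3\mathsf q_k(\mu\mathsf q_l^2-1)\rangle+O(\ed^{-N^2}).
\]
For any polynomial $P$, integration by parts gives $\mu\langle\mathsf q_iP\rangle=\langle\partial_iP\rangle-\langle R_iP\rangle$. Using this twice with $i=l$ and once with $i=k$, we obtain
\[
 \langle q_y^3\mathsf q_k(\mu\mathsf q_l^2-1)\rangle
 =3\psi_l(y)\langle q_y^2\mathsf q_k\mathsf q_l\rangle+O(\delta\gamma^{-3})
 =\frac6{\mu^2}\psi_k(y)\psi_l(y)^2+O(\delta\gamma^{-3}).
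\]
Since $\delta\gamma^{-3}\sum_y|\psi_k(y)|\le\gamma^{16}$, Lemma~\ref{lem:pair} gives $\langle\{H,F\}G\rangle\ge c\lambda\gamma^5$. For $T\ge1/\delta$, \eqref{eq:variational} now yields $S_T(E_k^I)\ge c\gamma^{16}(\lambda/\delta)^2$. The position of $I$ in $\Lambda_L$ played no role. \qed

\appendix

\section{Localization Estimates}

We use two known results. The first is the localization bound of \cite{KS}, see also \cite{AW}, in the form stated in \cite[Section 2.2]{DHP}. There is a constant $\xi$ such that, for all intervals $I$ of odd cardinality and all $x,y\in I$,
\begin{equation}\label{eq:KS}
 \E\sum_k|\psi_k(x)\psi_k(y)|\le C\ed^{-|x-y|/\xi}.
\end{equation}

The second is due to Combes, Germinet and Klein \cite[Theorem 2.3 and Corollary 2.4]{CGK}. Let $A$ be the sum of a deterministic symmetric $d\times d$ matrix and of a diagonal matrix with independent entries, whose densities are bounded by $M$. For bounded intervals $J_0\subset\dots\subset J_j$,
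\begin{equation}\label{eq:CGK}
 \Proba\big(J_i\text{ contains at least $i+1$ eigenvalues of $A$, for }0\le i\le j\big)\le\prod_{i=0}^j\big(Md\,|J_i|\big).
\end{equation}
For $\cH_I$ and its principal submatrices, the case $j=1$ and a covering of $\Sigma$ give the usual consequence of Minami's estimate \cite{Minami}:
\begin{equation}\label{eq:minami}
 \Proba(\gap(A)\le\gamma)\le Cd^2\gamma.
\end{equation}

\begin{Lemma}\label{lem:regular}
There is a constant $C_0$ such that, if $|I|\le3r$ is odd, then \eqref{eq:regular} holds with probability at least $1-\ed^{-3N}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:KS} and Markov's inequality, with the stated probability,
\[
 \sum_{x,y,k}\ed^{|x-y|/(2\xi)}|\psi_k(x)\psi_k(y)|\le C|I|\ed^{3N}.
\]
Since $|\psi_k(x_k)|\ge|I|^{-1/2}$, we get $|\psi_k(y)|\le\min(1,\ed^{4N-|y-x_k|/(2\xi)})$. The inequality $\min(1,a)\le a^{2\xi/N}$ gives the claim with $C_0=\ed^{8\xi}$.
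\end{proof}

The \emph{interior} of an interval is the interval without its two endpoints.

\begin{Lemma}\label{lem:quasi}
Let $0<\gamma\le1$.
\begin{enumerate}
\item Let $A$ be symmetric with $\gap(A)\ge\gamma$. Let $|\chi|\ge1/2$ and $|(A-z)\chi|\le\epsilon$. The eigenpair $(\mu,\psi)$ of $A$ with $\mu$ closest to $z$ satisfies $|\mu-z|\le2\epsilon$ and $\dist(\chi,\R\psi)\le2\epsilon/\gamma$.
\item Let $I\subset J$ be intervals with $\gap(\cH_I)\ge\gamma$. Let $(z,\phi)$ be a normalized eigenpair of $\cH_J$ such that $\phi$ has norm at most $\epsilon\le1/2$ outside the interior of $I$. Then $\cH_I$ has a normalized eigenpair $(\mu,\psi)$ with $|\mu-z|+|\psi-\phi|\le C\epsilon/\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first item follows from the spectral theorem, since all other eigenvalues are at distance at least $\gamma/2$ from $z$. For the second, apply the first to $\chi=\phi1_I$, which satisfies $|(\cH_I-z)\chi|\le C\epsilon$, and choose the sign of $\psi$.
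\end{proof}

\begin{Lemma}\label{lem:tails}
For each $N$, the bound \eqref{eq:tails} holds almost surely.
\end{Lemma}

\begin{proof}
For a unit vector $\psi$, let $Z(\psi)=\sum_{|x-y|>r/4}\psi(x)^2\psi(y)^2$. This is a Lipschitz function with values in $[0,1]$. Let $Z_J$ be the sum of $Z(\psi)$ over the eigenvectors of $\cH_J$. We have to bound $Z_{\Lambda_L}/|\Lambda_L|$.

Cut $\Lambda_L$ into intervals $J$ of cardinality $2\lfloor\sqrt L\rfloor+1$ and a shorter remainder. By \eqref{eq:KS}, \eqref{eq:minami} and the Borel-Cantelli lemma, almost surely for large $L$ we have $\gap(\cH_J)\ge L^{-4}$ for all these $J$, and $|\phi_j(y)|\le L^4\ed^{-|y-x_j|/(2\xi)}$ for all $j,y$. Each $\phi_j$ then has norm at most $L^{-6}$ beyond the distance $\log^2L$ from its center $x_j$.

Discard the modes centered in the remainder or within $1+\log^2L$ of an endpoint of some $J$. They are orthonormal and have at least half of their squared norm on a common set of $O(\sqrt L\log^2L)$ sites, so their number is $o(L)$. By Lemma~\ref{lem:quasi}, every other mode is within $CL^{-2}$ of an eigenvector of some $\cH_J$. By orthogonality, this correspondence is injective. Thus
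\[
 Z_{\Lambda_L}\le\sum_JZ_J+o(L).
\]
For each $L$, the variables $Z_J/|J|\in[0,1]$ are independent and their number is of order $\sqrt L$. By \eqref{eq:KS}, their mean is at most $C\ed^{-cr}$. Hoeffding's inequality and the Borel-Cantelli lemma conclude the proof.
\end{proof}

\section{Estimates in the Gibbs State}

\begin{Lemma}\label{lem:gibbs}
The following bounds are uniform in $L$, $\lambda$ and the disorder.
\begin{enumerate}
\item For every polynomial $F$, $\|F-\langle F\rangle\|_2\le C\|\nabla F\|_2$.
\item If $F$ is a product of $d\ge1$ linear forms in $(q,p)$ whose coefficient vectors have norm at most $1$, then $\|F\|_2+\|\nabla F\|_2\le(Cd)^{d/2}$.
\item The energies $E,E'$ of two normalized eigenpairs $(\mu,\psi)$, $(\mu',\psi')$, possibly of different intervals in $\Lambda_L$, satisfy $\|E-E'\|_2\le C(|\mu-\mu'|+|\psi-\psi'|)$.
\item For all $j$ and $t\ge0$, $C_j(t)\le C\min(1,\lambda t)^2$.
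\end{enumerate}
\end{Lemma}

\begin{proof}
The function $H$ is even, and its Hessian is bounded below by a positive constant. For such measures, the Brascamp-Lieb inequalities \cite[Theorems 4.1 and 5.1]{BL} give the first item. They also give the Gaussian moment bound $\|[w,(q,p)]\|_s\le C\sqrt s\,|w|$ for $s\ge1$. With H\"older's inequality this proves the second item, which implies the third one and $\|E_j\|_2\le C$.

Finally, $\{H,E_j\}=-\lambda[p,\phi_j]\sum_yq_y^3\phi_j(y)$. The sum has mean zero, so its $L^2$ norm is bounded by a constant thanks to the first two items. It is independent of $p$. Hence $\|E_j(t)-E_j(0)\|_2\le t\|\{H,E_j\}\|_2\le C\lambda t$.
\end{proof}

\end{document}
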